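\documentclass[prd,amsmath,amssymb]{revtex4}
\newcommand{\cR}{{\cal R}}
\newcommand{\up}{{\rm up}}
\newcommand{\inn}{{\rm in}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{Tunneling temperature of stationary detectors in black hole backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a tunneling formula for the temperature registered, at large energy
gap, by a stationary detector of massless scalar radiation outside a
subextremal Kerr black hole. The detector may have any off--axis position and
any timelike angular velocity. Its inverse temperature is the minimum of a
Hamilton--Jacobi exponent, which adds to the Boltzmann term the imaginary
action needed to reach the detector. For every circular geodesic of radius
$R>3M$ around a Schwarzschild black hole in the Unruh state we obtain
$T=[1+(3M/R)^{3/2}]/(8\pi M\sqrt{1-3M/R})$. In the Hartle--Hawking state the
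temperature is strictly higher. This proves and quantifies an effect previously
seen numerically. For distant equatorial detectors in Kerr we also obtain a
closed form, which does not vanish in the extremal limit.
\end{abstract}

\maketitle

\section{Introduction}

A detector held outside a black hole, or accelerated uniformly through empty
space, is excited by thermal radiation \cite{hawking,unruh}. Both effects can be
pictured as tunneling through a horizon \cite{volovik,padman,parikh}. Akhmedov,
Akhmedova, Pilling and Singleton \cite{aaps} proposed applying the
Hamilton--Jacobi version of this picture to all stationary metrics. They found
twice the Hawking temperature for a black hole and no radiation for circular
motion. They concluded that the method needs a horizon, and asked how the
imaginary action is related to the clicking rate of a detector.

The factor of two was later traced to an imaginary contribution from the time
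coordinate \cite{temporal}, and the Boltzmann factor at a Killing horizon was
derived rigorously as a scaling limit of the two--point function
\cite{moretti}. These results concern the horizon alone. For circular motion in
flat space, tunneling exponents of individual modes were found in
\cite{calogeracos,volovik2}, and the large gap temperature is known from the
explicit Wightman function \cite{biermann}. No explicit Wightman function is
available outside a Schwarzschild or Kerr black hole. The best result we know
there is that of Hodgkinson, Louko and Ottewill \cite{hlo}. They found numerical
evidence that a detector on a circular Schwarzschild geodesic responds thermally
at large gap, at a temperature above the time--dilated Hawking temperature given
by a model without angular dependence \cite{smerlak}.

In this paper we prove that the large gap temperature exists, and compute it,
for all off--axis stationary detectors in Schwarzschild and subextremal Kerr
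backgrounds. The answer is a tunneling exponent, so it also settles the question
of \cite{aaps} for these backgrounds. The idea that the tunneling path should
end on the moving body is taken from \cite{calogeracos,volovik2}. What is new is
the formula for black holes, its proof for the full mode sum, and the explicit
temperatures which follow from it.

We set $G=c=\hbar=k_B=1$, neglect back--reaction, and consider a field with
$\Box\phi=0$. In first order perturbation theory the transition rate of a
pointlike stationary detector with gap $E$ is proportional to
\begin{equation}
F(E)=\int d\tau\, e^{-iE\tau}\,\langle\phi(x(\tau))\,\phi(x(0))\rangle ,
\label{rate}
\end{equation}
where $\tau$ is proper time. By the temperature we always mean the large gap
limit of the detailed balance temperature,
\begin{equation}
T=\lim_{E\to+\infty}\frac{E}{\ln\left[F(-E)/F(E)\right]} . \label{T}
\end{equation}
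We will express it through solutions of the Hamilton--Jacobi equation
$g^{\mu\nu}\partial_\mu S\,\partial_\nu S=0$.

\section{Kerr black hole radiation}

The Kerr metric with $0\le a<M$ is
\begin{equation}
ds^2=-\frac{\Delta}{\Sigma}\left(dt-a\sin^2\theta\,d\varphi\right)^2
+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)\,d\varphi-a\,dt\right]^2
+\frac{\Sigma}{\Delta}\,dr^2+\Sigma\,d\theta^2 ,
\end{equation}
with $\Sigma=r^2+a^2\cos^2\theta$ and
$\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-)$. The horizon has angular velocity
$\Omega_H=a/(r_+^2+a^2)$ and inverse temperature
$\beta_H=1/T_H=4\pi(r_+^2+a^2)/(r_+-r_-)$. The detector follows a timelike
worldline $r=R>r_+$, $\theta=\theta_0$, $\varphi=\Omega t$, and we write
$\gamma=dt/d\tau$. By reflection symmetry we take $0<\theta_0\le\pi/2$.

For $S=-\omega t+m\varphi+S_r(r)+S_\theta(\theta)$ the Hamilton--Jacobi equation
separates \cite{carter}:
\begin{align}
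\left(\Delta\,\frac{dS_r}{dr}\right)^2&=\cR(r)\equiv P^2-\Lambda\Delta ,
& P(r)&=\omega(r^2+a^2)-am ,\\
\left(\frac{dS_\theta}{d\theta}\right)^2&=\Lambda-U(\theta),
& U(\theta)&=\left(\frac{m}{\sin\theta}-a\omega\sin\theta\right)^2 .
\end{align}
We put $\tilde\omega=\omega-m\Omega_H$ and
$P_H=P(r_+)=(r_+^2+a^2)\tilde\omega$. On the northern hemisphere $U$ decreases
up to the angle $\theta_*$ with $\sin^2\theta_*=\min(1,|m/a\omega|)$, and
increases after it. (Take $\theta_*=\pi/2$ if $a\omega=0$.) We call real
parameters $(\omega,m,\Lambda)$ admissible if $\Lambda\ge\inf U$.

Let $[x]_+=\max(x,0)$. The imaginary actions needed to reach the detector from
the horizon, from infinity, and from the allowed range of angles are
\begin{equation}
I_\up=\int_{r_+}^{R}\frac{\sqrt{[-\cR]_+}}{\Delta}\,dr ,\qquad
I_\inn=\int_{R}^{\infty}\frac{\sqrt{[-\cR]_+}}{\Delta}\,dr ,\qquad
I_\theta=\left|\int_{\theta_*}^{\theta_0}\sqrt{[U-\Lambda]_+}\;d\theta\right| .
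\end{equation}
We treat the Unruh state, for which we set $\beta_\inn=\infty$, and, when $a=0$,
the Hartle--Hawking state, for which $\beta_\inn=\beta_H$. With the convention
$\infty\cdot0=0$, define
\begin{equation}
\Phi_\up=\beta_H[\tilde\omega]_++2I_\up+2I_\theta ,\qquad
\Phi_\inn=\beta_\inn[\omega]_++2I_\inn+2I_\theta . \label{Phi}
\end{equation}
These are homogeneous of degree one in $(\omega,m,\sqrt\Lambda)$. Let
\begin{equation}
B=\inf\left\{\min(\Phi_\up,\Phi_\inn)\;:\;
\omega-m\Omega=1,\ \ \Lambda\ge\inf U\right\}. \label{B}
\end{equation}
Our main result is the following. {\it For every such detector $0<B<\infty$, and
there is a constant $C$ such that, as $E\to+\infty$,
\begin{equation}
e^{-BE/\gamma-o(E)}\le F(E)\le E^{C}e^{-BE/\gamma},\qquad \ln F(-E)=o(E).
\label{main}
\end{equation}
In particular the limit \eqref{T} exists and}
\begin{equation}
T=\gamma/B . \label{TB}
\end{equation}

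The starting point of the proof is the mode sum for \eqref{rate}. Write
$\phi=e^{-i\omega t+im\varphi}f(r)Y(\theta)$ and introduce $dy=dr/\Delta$ and
$dz=d\theta/\sin\theta$. The wave equation becomes, with no approximation,
\begin{equation}
\frac{d^2f}{dy^2}=-\cR\,f ,\qquad
\frac{d^2Y}{dz^2}=\sin^2\theta\,(U-\Lambda)\,Y . \label{ode}
\end{equation}
Regularity on the sphere selects the eigenvalues $\Lambda=\Lambda_{lm}(a\omega)$,
$l\ge|m|$. They are admissible and obey $\Lambda\ge l(l+1)-2a|m\omega|$. We take
$Y$ real, with unit norm on the sphere. Let $dr_*=(r^2+a^2)\,dy$, and define
radial solutions by $f_-\sim e^{-iP_Hy}$ at the horizon and
$f_+\sim e^{i\omega r_*}/r$ at infinity. With a prime for $d/dy$, the fluxes
${\rm Im}\,\bar f_-f_-'=-P_H$ and ${\rm Im}\,\bar f_+f_+'=\omega$ and the
Wronskian $W=f_-f_+'-f_+f_-'$ are constant.

The modes with unit incident amplitude from infinity and from the horizon are
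$2i\omega f_-/W$ and $2iP_Hf_+/(W\sqrt{r_+^2+a^2})$. Inserting them in the
standard two--point functions \cite{ottewill,hlo}, and combining both signs of
the frequency, gives
\begin{equation}
F(E)=\frac{2}{\gamma}\sum_{l,m}\frac{Y(\theta_0)^2}{|W|^2}
\left[\frac{P_H\,|f_+(R)|^2}{e^{\beta_H\tilde\omega}-1}
+\frac{\omega\,|f_-(R)|^2}{e^{\beta_\inn\omega}-1}\right],
\qquad \omega=\epsilon+m\Omega ,\quad \epsilon=\frac{E}{\gamma}. \label{sum}
\end{equation}
We call the two terms ``up'' and ``in''. Both are non--negative. We take
\eqref{sum} as the definition of the rate; for constructions of the Unruh state
as a Hadamard state see \cite{dmp,hk}. We omit the isolated gaps at which some
$\omega$ or $\tilde\omega$ vanishes. All our bounds are uniform near them.

\section{Wave functions under the barrier}

We now derive \eqref{main} from \eqref{sum}. The WKB formula for a single mode
is not enough. We need bounds which remain uniform near the photon orbits and
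near the thresholds $\omega=0$ and $\tilde\omega=0$. We must also exclude the
possibility that the dominant modes have nodes at the detector.

In this section $M=1$ and $\lambda=|\omega|+|m|+\sqrt\Lambda$. The letters $c,C$
denote positive constants which depend only on the black hole and the worldline.
Every mode in \eqref{sum} has $\lambda\ge c|\epsilon|$, so $\lambda$ is large,
and the number of modes with $\lambda\le n$ is $O(n^2)$. We write $u\lesssim v$
for $u\le\lambda^Cv$, and $u\approx v$ if $u\lesssim v\lesssim u$.

\medskip
{\it 1. The radial barrier.} If $\Lambda>0$ then $d\cR/dr$ is convex for $r>0$
and positive at $r=0$. Since $\cR(r_+)\ge0$, the barrier
$\{r>r_+:\cR<0\}$ is a single interval, possibly empty. If $\Lambda=0$ it is
empty.

There is a $\delta>0$ such that, for admissible parameters,
\begin{equation}
\omega P_H\le\delta\lambda^2\quad\Longrightarrow\quad
\Lambda\ge c\lambda^2\ \ \text{and}\ \ I_\up+I_\inn\ge c\lambda . \label{thick}
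\end{equation}
This is a form of the known fact that superradiant frequencies are not trapped
\cite{drsr}. To check it, scale to $\lambda=1$ and first let $\omega P_H\le0$.
Then $a|\omega|\le a\Omega_H|m|\le|m|/2$, so $m\neq0$ and $\Lambda\ge m^2/4$. If
$\omega\ne0$, then $P$ has a zero in $[r_+,\infty)$, and $\cR<0$ just outside
it. If $\omega=0$, then $\cR<0$ at large $r$. Thus the total action is positive.
It is lower semicontinuous by Fatou's lemma, so compactness gives \eqref{thick}.

\medskip
{\it 2. Growth of solutions.} We use an elementary energy estimate of
Liouville--Green type. Let $\psi''=q\psi$ on $[y_1,y_2]$ with $q$ real. For a
smooth weight $w>0$ put
\begin{gather*}
k=\sqrt{|q|+w^2},\qquad N=k|\psi|^2+|\psi'|^2/k,\qquad X=2\,\re\bar\psi\psi' ,\\
I=\int_{y_1}^{y_2}\sqrt{[q]_+}\,dy ,\qquad
D=\int_{y_1}^{y_2}\left(|k'|/k+w\right)dy .
\end{gather*}
Note that $|X|\le N$ and $2|{\rm Im}\,\bar\psi\psi'|\le N$. Differentiating,
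\begin{equation}
N'=\frac{k'}{k}\left(k|\psi|^2-\frac{|\psi'|^2}{k}\right)
+\frac{w^2+2[q]_+}{k}\,X ,\qquad X'=2|\psi'|^2+2q|\psi|^2 .
\end{equation}
The first equation gives
\begin{equation}
\left|\ln\frac{N(y_2)}{N(y_1)}\right|\le2I+D . \label{a}
\end{equation}
Suppose that $q\ge0$ and $X(y_1)\ge0$. Then $X\ge0$ throughout, and we say that
$\psi$ is growing. In this case $N\le N+X\le2N$, and
$X'=2kN-2w^2|\psi|^2$ gives $(N+X)'\ge(2k-|k'|/k-2w)(N+X)$. Hence
\begin{equation}
N(y_2)\ge\tfrac12\,N(y_1)\,e^{2I-2D}. \label{b}
\end{equation}
The same statements hold with the direction of $y$ reversed.

For the radial equation we take $w=\sqrt\Delta$, and for the angular equation
$w=\sin\theta$. Then $k^2$ is piecewise polynomial in $r$ or $\sin^2\theta$,
with a bounded number of monotone pieces, so
$\int|k'|/k\le C\ln(\max k/\min k)$. For fixed $n$, on the ranges
\begin{equation}
r_++\lambda^{-n}\le r\le\lambda^n ,\qquad \lambda^{-n}\le\theta\le\pi/2 ,
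\label{range}
\end{equation}
we therefore have $k\approx1$ and $D=O(\ln\lambda)$. Up to powers of $\lambda$,
$N$ is constant in an allowed region, and is multiplied by $e^{2I}$ along a
growing solution.

On these ranges we also have, for a growing solution,
\begin{equation}
X\approx N\approx|\psi|^2\quad\text{at $y_2$, if $q\gtrsim1$ on a stretch of
length $\gtrsim1$ ending at $y_2$.} \label{c}
\end{equation}
Indeed, shorten the stretch until its action is at most one. Integrating $X'$
over it and using \eqref{a} gives $X\gtrsim N$, while
$X\le2|\psi||\psi'|\lesssim|\psi|\sqrt N$.

Finally, suppose that a solution with flux $j\ne0$ enters a barrier with
$N\lesssim|j|$. On an initial stretch where $X<0$ it is growing backwards. Since
$N\ge2|j|$ everywhere, \eqref{b} shows that this stretch has action
$O(\ln\lambda)$. After it the solution is growing. Thus, with $I$ measured from
the entrance,
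\begin{equation}
N\approx|j|\,e^{2I}. \label{d}
\end{equation}

\medskip
{\it 3. The radial functions.} Near the horizon $f_-$ solves
\begin{equation}
f_-(y)=e^{-iP_Hy}+\int_{-\infty}^y\frac{\sin P_H(y-s)}{P_H}\,V(s)f_-(s)\,ds ,
\qquad V=P_H^2-\cR .
\end{equation}
Here $|V|\le C\eta$ with $\eta=\lambda^2(r-r_+)$, and $\eta$ decays
exponentially as $y\to-\infty$. Iteration gives $e^{iP_Hy}f_-=1+O(\eta)$ and
$e^{iP_Hy}f_-'=-iP_H+O(\eta)$ for small $\eta$.

If $|P_H|\ge1/\lambda$, start at $r=r_++\lambda^{-5}$. The barrier has not yet
begun and $N_-\approx|P_H|\approx1$, so \eqref{d} applies. If
$|P_H|<1/\lambda$, start at $r=r_++\lambda^{-3}$, where $\eta=1/\lambda$. By
\eqref{thick}, $V=\Lambda\Delta\,(1+o(1))$ up to this point, which therefore
lies in the barrier. There $N_-\approx1$ and
\[
\re\bar f_-f_-'=\int_{-\infty}^y\cos^2[P_H(y-s)]\,V(s)\,ds+O(\lambda^{-2})>0 ,
\]
because the integral is at least $c/\lambda$. So $f_-$ is already growing, and
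the action between $r_+$ and the starting point is $O(1)$. In both cases
\begin{equation}
N_-(R)\approx e^{2I_\up}. \label{Nm}
\end{equation}

At large $r$ the function $h=\sqrt{r^2+a^2}\,f_+$ obeys
$d^2h/dr_*^2+\omega^2h=O(\lambda^2/r^2)\,h$. Iterating the corresponding
integral equation gives $N_+\le C|\omega|$ at $r=C\lambda^2/|\omega|$, which is
beyond the barrier. If $|\omega|\ge1/\lambda$ this point is in the range
\eqref{range}, and \eqref{d}, applied inwards, gives
\begin{equation}
N_+(R)\approx e^{2I_\inn}. \label{Np}
\end{equation}
If $|\omega|<1/\lambda$ the same argument works with $D=O(\ln(1/|\omega|))$. By
\eqref{thick}, $-\cR\ge c\lambda^2r^2$ for $\lambda\le r\le c\lambda/|\omega|$.
This part of the barrier has action at least $c\lambda\ln(1/|\omega|)$, which is
much larger than $D$. So $f_+$ is already growing inwards at $r=\lambda$, and
\eqref{Np} is replaced by
\begin{equation}
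N_+(R)\ge\lambda^{c\lambda}. \label{tiny}
\end{equation}
In all cases $N_-$ gains the factor which $N_+$ loses as $r$ increases. Hence
$N_+N_-$ is constant up to powers of $\lambda$ between the two starting points.
(For $|\omega|<1/\lambda$ we take $r=\lambda$ as the outer one.)

We claim that
\begin{equation}
|W|^2\approx N_+(R)\,N_-(R). \label{W}
\end{equation}
The bound $|W|^2\le N_+N_-$ is the Cauchy--Schwarz inequality. For the converse
fix a large constant $C_1$.

If $I_\up+I_\inn\le C_1\ln\lambda$, then \eqref{thick} gives
$\omega P_H>\delta\lambda^2$, and $N_+N_-\approx1$. Write
$f_-=\alpha\bar f_++\alpha' f_+$. Then $W=2i\omega\alpha$, and flux conservation
gives $|\alpha|^2=|\alpha'|^2+P_H/\omega$. So $|W|^2\ge4\omega P_H\gtrsim1$.

Otherwise, remove from the barrier the two end stretches on which $f_-$ or $f_+$
is not yet growing. What remains between the starting points has action at least
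one and $y$--length $O(\ln\lambda)$. Its middle third, measured by action,
contains a point with $q\ge c/\ln^2\lambda$. Since $|q|,|q'|\lesssim1$,
\eqref{c} applies at this point from both sides. There $X_->0>X_+$, so
\[
|W|\ge|f_+f_-|\,\left|\re\left(\frac{f_+'}{f_+}-\frac{f_-'}{f_-}\right)\right|
\ge\sqrt{|X_+|X_-}\gtrsim\sqrt{N_+N_-}\, .
\]
This proves \eqref{W}, and with it
\begin{equation}
\frac{|f_+(R)|^2}{|W|^2}\lesssim e^{-2I_\up},\qquad
\frac{|f_-(R)|^2}{|W|^2}\lesssim e^{-2I_\inn}. \label{rad}
\end{equation}
For $|\omega|<1/\lambda$ the last bound is replaced by $\lambda^{-c\lambda}$.

When $|\omega|,|P_H|\ge c\lambda$ there are two converses. First, if
$\cR(R)\le-c\lambda^2$, both solutions are growing at $R$, and \eqref{c} shows
that \eqref{rad} holds with $\approx$. Second, the flux always gives
$k|f_\pm|^2\ge j_\pm^2/N_\pm$, and so
\begin{equation}
\frac{|f_+(R)|^2}{|W|^2}\gtrsim e^{-2I_\up-4I_\inn},\qquad
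\frac{|f_-(R)|^2}{|W|^2}\gtrsim e^{-2I_\inn-4I_\up}. \label{radlow}
\end{equation}

\medskip
{\it 4. The angular functions.} Elliptic regularity on the sphere gives
$|Y|,|\partial_\theta Y|\lesssim1$. Hence for large $n$ the polar caps of radius
$\lambda^{-n}$ carry less than half of the norm, and the maximum of $N$ outside
them is $\approx1$. The allowed set $\{U\le\Lambda\}$ is an interval in the
hemisphere, and it is not confined to a much smaller cap. For $m\ne0$ this is
because $|m|/\sin\theta\le C\lambda$ on it. For $m=0$ it follows from
$\Lambda\ge\int UY^2\ge\frac12a^2\omega^2\sin^2(\lambda^{-n})$.

Now $X$ vanishes at the equator by parity, and tends to zero at the pole by
regularity. So in each forbidden region $Y$ is growing towards the allowed
interval. By \eqref{a} and \eqref{b}, $N\approx1$ on the part of that interval
in the range \eqref{range}, and $N(\theta_0)\approx e^{-2I_\theta}$. Therefore
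\begin{equation}
Y(\theta_0)^2\lesssim e^{-2I_\theta}. \label{ang}
\end{equation}
This holds with $\approx$ if $Y$ is even and $U(\theta_0)-\Lambda\ge c\lambda^2$.
For $\theta_0<\pi/2$ use \eqref{c}, and at the equator use $N=kY^2$.

We also need a supply of even modes. Fix
$(\hat\omega,\hat m,\hat\Lambda)$ with
$\hat\omega-\hat m\Omega={\rm sgn}\,\epsilon$, and an angle
$\theta_1\in(0,\pi/2]$ with $\xi^2\equiv\hat\Lambda-\hat U(\theta_1)\ge0$. Let
$m$ be the integer nearest to $|\epsilon|\hat m$ and let
$\omega=\epsilon+m\Omega$. Then there is an even mode with
\begin{equation}
|\Lambda-\epsilon^2\hat\Lambda|\le|\epsilon|^{7/4},\qquad
Y(\theta_1)^2\gtrsim1 . \label{supply}
\end{equation}
To see this, cut off
$\exp[i\epsilon\xi(\theta-\theta_1)-|\epsilon|(\theta-\theta_1)^2]$ smoothly
near $\theta_1$, add its mirror image in the equator, and call the result $p$.
The angular operator
${\cal H}=-(\sin\theta)^{-1}\partial_\theta\sin\theta\,\partial_\theta+U$
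satisfies
$\|({\cal H}-\epsilon^2\hat\Lambda)^np\|\le C_n|\epsilon|^{3n/2}$ for every $n$,
because the terms of order $\epsilon^2$ cancel at $\theta_1$ and the packet has
width $|\epsilon|^{-1/2}$. The coefficient of a mode in $p$ is thus at most
$C_n|\epsilon|^{3n/2}|\Lambda-\epsilon^2\hat\Lambda|^{-n}$. For large $n$ the
modes outside the window in \eqref{supply} contribute $o(1)$ to
$p(\theta_1)\ge1$. The $O(\epsilon^2)$ modes inside it have bounded
coefficients, so one of the even ones satisfies \eqref{supply}.

\medskip
{\it 5. The upper bound.} By \eqref{rad} and \eqref{ang}, each term of
\eqref{sum} is $\lesssim e^{-\Phi_j}$, with $j=\up$ or $\inn$. The only
exceptions are the in terms with $|\omega|<1/\lambda$. By \eqref{tiny} their sum
decays faster than any exponential in $|\epsilon|$.

If $I_j=I_\theta=0$ and $\lambda>0$, then $\cR(R)\ge0$ and
$U(\theta_0)\le\Lambda$. In that case $\partial_\mu S$ is a real, non--zero null
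covector at the detector. It cannot annihilate the timelike vector
$\partial_t+\Omega\partial_\varphi$, so $\omega-m\Omega\ne0$. Lower
semicontinuity and compactness at $\lambda=1$ now show that
\begin{equation}
I_j+I_\theta\ge c\lambda\quad\text{whenever}\quad
\lambda\ge C|\omega-m\Omega| . \label{coer}
\end{equation}
Let $B_\pm$ be the infimum \eqref{B} taken over $\omega-m\Omega=\pm1$, so that
$B_+=B$. Both are finite, since $\Phi_\up$ is finite. By \eqref{coer} the modes
with $\lambda>L|\epsilon|$ contribute at most $e^{-B_\pm|\epsilon|}$ if $L$ is
large. There are $O(\epsilon^2)$ other modes, and each has
$\Phi_j\ge B_\pm|\epsilon|$ by homogeneity. Hence
$F\le|\epsilon|^Ce^{-B_\pm|\epsilon|}$ as $\epsilon\to\pm\infty$.

\medskip
{\it 6. The lower bound.} Choose a channel $j$ and parameters
$(\hat\omega,\hat m,\hat\Lambda)$ at which $\Phi_j$ is as close to $B_\pm$ as we
like. The actions $I_\up$ and $I_\theta$ are continuous by dominated
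convergence. So is $I_\inn$ for $\omega\neq0$, and at $\omega=0$ it is infinite.
We may therefore assume that $\hat\omega\ne0$, $\hat P_H\ne0$ and
$\hat\Lambda>\inf\hat U$.

We may also assume that either $\hat\cR(R)<0$ or the radial action of the other
channel vanishes. If neither holds, the whole barrier lies on the far side of
the detector and $I_j=0$. We then raise $\hat\Lambda$ to
$\hat P(R)^2/\Delta(R)$. The barrier widens, but it remains an interval which
does not contain $R$, so $I_j$ stays zero, and $I_\theta$ does not increase. A
slight further increase makes $\hat\cR(R)<0$ at an arbitrarily small cost.

Now take the mode \eqref{supply}, with $\theta_1=\theta_0$ if
$\hat U(\theta_0)\le\hat\Lambda$ and with any allowed $\theta_1$ otherwise. Its
parameters $(\omega,m,\sqrt\Lambda)/|\epsilon|$ tend to the chosen ones. Its
angular factor is bounded below by \eqref{supply} or by the converse of
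\eqref{ang}. Its radial factor is bounded below by the converse of \eqref{rad}
or by \eqref{radlow}. This single term of \eqref{sum} is therefore at least
$\exp[-|\epsilon|\,\Phi_j(\hat\omega,\hat m,\hat\Lambda)-o(\epsilon)]$. All
terms are non--negative, so $F\ge e^{-B_\pm|\epsilon|-o(\epsilon)}$.

\medskip
{\it 7. The constants $B_\pm$.} The principal null rays have $\Lambda=0$ and
$m=a\omega\sin^2\theta_0$, and all their actions vanish. For $\omega<0$ they are
past directed, so $\omega-m\Omega<0$, and $\Phi_\inn=0$. Hence $B_-=0$.

By \eqref{coer} and lower semicontinuity the infimum $B_+$ is attained. Suppose
it were zero. We would have a real, future directed null momentum at the
detector, with $\cR\ge0$ all the way to the horizon (up) or to infinity (in).
Then $P(R)>0$, because $(r^2+a^2)\partial_t+a\partial_\varphi$ is timelike. If
$\Lambda>0$, a zero of $P$ on the way, or on the horizon, would force $\cR<0$
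nearby, and $\omega=0$ would force $\cR<0$ at large $r$. If $\Lambda=0$, then
$P=\omega(r^2+a^2\cos^2\theta_0)$. In either case $\tilde\omega>0$ (up) or
$\omega>0$ (in). The first term of \eqref{Phi} is then positive, a
contradiction. So $B>0$, and the proof of \eqref{main} is complete.

\section{Orbiting frames around a Schwarzschild black hole}

Let $a=0$ and $\theta_0=\pi/2$. For a static detector the constraint in
\eqref{B} is $\omega=1$. Hence $B=\beta_H=8\pi M$, and we recover the usual
local Hawking temperature.

For a circular geodesic $\Omega=\sqrt{M/R^3}$ and $\gamma=(1-x)^{-1/2}$, where
$x=3M/R<1$. Admissibility means $\Lambda\ge m^2$, and then $I_\theta=0$. The
radial actions increase with $\Lambda$, so we set $\Lambda=m^2$. In terms of the
impact parameter $b=|m/\omega|$,
\begin{equation}
I_j=|\omega|J_j(b),\qquad
J_j(b)=\int\frac{\sqrt{[b^2\Delta-r^4]_+}}{\Delta}\,dr ,
\end{equation}
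where the range is $(2M,R)$ for $J_\up$ and $(R,\infty)$ for $J_\inn$. A barrier
exists for $b>b_c=3\sqrt3M$. On the line $\omega=1+m\Omega$, points with $m\ge0$
have $\Phi_j\ge\beta_H$. For $m<0$,
\begin{equation}
\Phi_j=\frac{\beta_j+2J_j(b)}{1+\Omega b}\quad(\omega>0),\qquad
\Phi_j=\frac{2J_j(b)}{\Omega b-1}\quad(\omega<0,\ b>1/\Omega), \label{branch}
\end{equation}
with $\beta_\up=\beta_H$. The first branch describes absorption of a thermal
quantum. The second describes excitation accompanied by emission. At $\omega=0$,
$\Phi_\inn$ is infinite and $\Phi_\up$ is given by continuity.

The up ray with $b=b_c$ gives $B_0=\beta_H/(1+\Omega b_c)$. We now show that
this is the minimum in the Unruh state. Since $\Omega b_c=x^{3/2}$,
\begin{equation}
\Omega B_0=\frac{8\pi}{3\sqrt3}\,\frac{x^{3/2}}{1+x^{3/2}}
\le\frac{4\pi}{3\sqrt3}\,\sqrt x . \label{slope}
\end{equation}
Put $s=3M/r$, $g(s)=3s^2-2s^3$ and $g_b=b_c^2/b^2$. On either side of the photon
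sphere $s=1$, define $\chi\in[0,\pi/2]$ by $g=g_b+(1-g_b)\sin^2\chi$. Using
$1-g=(1-s)^2(1+2s)$ we find
\begin{equation}
\frac{dJ_j}{db}=\sqrt3\int\frac{ds}{\sqrt{g(s)-g_b}}
=\int\frac{\sqrt{1+2s}}{\sqrt3\,s}\;|d\chi| , \label{dJ}
\end{equation}
taken over the relevant part of the barrier. The last integrand decreases with
$s$.

For $b>b_c$, $J_\up$ includes the whole inner side of the barrier. There
$s\le3/2$, and $\chi$ covers $[0,\pi/2]$. Therefore
$2\,dJ_\up/db\ge4\pi/(3\sqrt3)\ge\Omega B_0$, and
\begin{equation}
2J_\up(b)\ge\Omega B_0\,[b-b_c]_+ .
\end{equation}
Because $b_c<1/\Omega$, this gives $\Phi_\up\ge B_0$ on both branches of
\eqref{branch}.

For $J_\inn$ and $b\ge1/\Omega$ we have $g_b\le x^3$ and $s\le x$. The angle
$\chi$ runs from $0$ to $\chi_R$, where
\[
\sin^2\chi_R=\frac{g(x)-g_b}{1-g_b}\ge\frac{3x^2}{1+x+x^2}.
\]
The inequality $1/\sin^2\chi\ge1/\chi^2+1/3$ gives
$\chi_R\ge\sqrt3\,x/\sqrt{1+x}$. So, by \eqref{dJ} and \eqref{slope},
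\begin{equation}
2\,\frac{dJ_\inn}{db}\ge2\sqrt{\frac{1+2x}{1+x}}\ge\sqrt{6x}>\Omega B_0 ,
\end{equation}
where the last step uses $6>16\pi^2/27$. Integrating from $1/\Omega$ shows that
$\Phi_\inn\ge B_0$ on the second branch.

In the Unruh state the first branch of the in channel is absent. Hence $B=B_0$,
and for every $R>3M$
\begin{equation}
T_{\rm U}=\frac{1+(3M/R)^{3/2}}{8\pi M\sqrt{1-3M/R}} . \label{TU}
\end{equation}
This is the Hawking temperature blueshifted along the ray which arrives from the
leading edge of the black hole's shadow. On the innermost stable orbit it equals
$(\sqrt2+\frac12)\,T_H$.

In the Hartle--Hawking state the first branch of the in channel is present. The
function $J_\inn$ vanishes up to $b_R=R/\sqrt{1-2M/R}>b_c$, so this branch goes
below $B_0$, and
\begin{equation}
T_{\rm HH}=\frac{1}{\sqrt{1-3M/R}}\;
\max_{b\ge b_R}\frac{1+\Omega b}{8\pi M+2J_\inn(b)} . \label{THH}
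\end{equation}
As $b$ increases, $\chi_R$ increases and $s$ decreases at fixed $\chi$. So
\eqref{dJ} shows that $dJ_\inn/db$ increases strictly, from zero at $b_R$ to
infinity. The maximum is therefore attained at a unique point, and this point
lies strictly above $b_R$. With $v=\Omega b_R=\sqrt{M/(R-2M)}$, the orbital speed
measured by a static observer, we obtain
\begin{equation}
\gamma T_H<T_{\rm U}<(1+v)\,\gamma T_H<T_{\rm HH}. \label{order}
\end{equation}

The excess of both temperatures over $\gamma T_H$ is the effect observed in
\cite{hlo}, where it was attributed to quanta meeting the detector head on. Such
quanta give the factor $1+v$, and \eqref{order} shows that this factor is exact
in neither state. In the Unruh state the head--on rays come from infinity and
are empty. In the Hartle--Hawking state the dominant quanta turn around outside
the orbit and tunnel the rest of the way.

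\section{Orbiting frames around a rotating black hole}

Now let $0<a<M$ and $\theta_0=\pi/2$, in the Unruh state. The prograde photon
orbit \cite{bpt} has impact parameter
\begin{equation}
b_p=-a+6M\cos\left[\tfrac13\arccos(-a/M)\right]>2M ,
\end{equation}
the largest root of $(b+a)^3=27M^2(b-a)$. We will show that there is an
$R_0(a,M)$ such that
\begin{equation}
T=\gamma\,T_H\,\frac{1-\Omega\,b_p}{1-\Omega_H b_p}
\qquad\text{for }R\ge R_0,\quad|\Omega|R\le\tfrac14 . \label{TK}
\end{equation}
This covers distant static detectors and distant circular geodesics of either
orientation.

We first evaluate the exponent for crossing the whole barrier. Take $\omega=1$,
$m=b>b_p$ and $\Lambda=\ell^2$ with $\ell=b-a$. Then $P=r^2-a\ell$ and
\begin{equation}
\cR=r\left[r^3-(\ell^2+2a\ell)\,r+2M\ell^2\right].
\end{equation}
The roots are $r_0<0<r_1<r_2$. The barrier $(r_1,r_2)$ opens at the photon orbit
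and can never contain $r_+$, so $r_1\ge r_+$. Call its action $J(b)$. There is a
second barrier at negative $r=-u$, with action
\begin{equation}
A(b)=\int_0^\infty
\frac{\sqrt{[\ell^2u(u+2M)+2a\ell u^2-u^4]_+}}{u^2+2Mu+a^2}\,du . \label{A}
\end{equation}
Integrate $\sqrt\cR/\Delta$ around a large circle, with cuts along the two
barriers and $\sqrt\cR\sim r^2$ at infinity. This branch equals $-|P|$ at
$r_\pm$. Shrinking the contour gives
\[
4\pi iM=-2iJ+2iA+2\pi i\,\frac{|P(r_-)|-|P_H|}{r_+-r_-} .
\]
Now $P(r_-)<0$, since $a\ell>a^2\ge r_-^2$, and $P_H-P(r_-)=2M(r_+-r_-)$. Hence
\begin{equation}
\beta_H[1-\Omega_Hb]_++2J(b)=2A(b), \label{identity}
\end{equation}
where the case $P_H=0$ follows by continuity. Thus the Boltzmann term and the
exterior barrier combine into a single action, for superradiant and ordinary
modes alike. In particular $\beta_H(1-\Omega_Hb_p)=2A(b_p)>0$.

Define $G(b)=\beta_H(1-\Omega_Hb)$ for $b\le b_p$ and $G(b)=2A(b)$ for
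$b\ge b_p$. By \eqref{A}, $A/\sqrt\ell$ increases with $\ell$. So on any bounded
interval
\begin{equation}
G(b)\ge G(b_p)+c\,|b-b_p| . \label{corner}
\end{equation}

We can now minimize \eqref{B}. In this paragraph the constants do not depend on
$R$ or $\Omega$, and $R$ is large. The in channel requires $\omega<0$, so
$|m|>4R$ and $|\omega|\le|m|/(4R)$. The interval $(R,2R)$ alone then gives
$I_\inn\ge cR$. In the up channel, if $|m|$ exceeds a large constant $L$, the
interval $(3M,4M)$ gives $I_\up\ge cL$. Neither case can contain the minimum.
For $|m|\le L$ the signed ratio $b=m/\omega$ is bounded and
$\omega=1/(1-\Omega b)$. If $b\le b_p$, the Boltzmann term alone gives
$\Phi_\up\ge G(b)/(1-\Omega b)$. If $b\ge b_p$, then $\theta_*=\pi/2$, the best
choice is $\Lambda=(m-a\omega)^2$, and the barrier lies inside $R$. Then
\eqref{identity} gives $\Phi_\up=G(b)/(1-\Omega b)$. By \eqref{corner} the
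minimum is at $b_p$ once $|\Omega|$ is small. This proves \eqref{TK}.

A static equatorial detector at infinity therefore registers $T=1/[2A(b_p)]$,
which exceeds $T_H$. As $a\to M$ we have $\ell\to M$, and
\begin{equation}
A(b_p)\to M\int_0^2\frac{\sqrt{u(2-u)}}{1+u}\,du=\pi M(2-\sqrt3),\qquad
T\to\frac{2+\sqrt3}{2\pi M}.
\end{equation}
The limits are taken in the order $E\to\infty$, $R\to\infty$, $a\to M$. There is
no conflict with $T_H\to0$. An extremal black hole still emits in superradiant
modes \cite{unruh74}, and $T$ measures the slope of the tail of the spectrum
rather than a thermodynamic temperature.

\section{Circular Unruh radiation}

As a check we apply \eqref{B} to the Minkowski vacuum. This case is outside the
proof above, but the exact answer is known. Only the second branch of
\eqref{branch} for the in channel survives, with
\begin{equation}
J_\inn(b)=\int_R^b\frac{dr}{r}\sqrt{b^2-r^2}=R\,(\zeta\cosh\zeta-\sinh\zeta),
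\qquad b=R\cosh\zeta .
\end{equation}
Since $dJ_\inn/db=\zeta$, the minimum of $2J_\inn/(\Omega b-1)$ is
\begin{equation}
B=\frac{2\zeta}{\Omega},\qquad \zeta=\Omega R\,\sinh\zeta ,\quad\zeta>0 .
\end{equation}
The Wightman function on the orbit is proportional to
$[t^2-4R^2\sin^2(\Omega t/2)]^{-1}$. It has a pole precisely at $t=-iB$, and
$\gamma/B$ is the large gap temperature of \cite{biermann}.

This also locates the step at which \cite{aaps} lost the effect. Those authors
correctly found no pole at the light radius. They also noticed the imaginary
action under the centrifugal barrier, but set it aside as unrelated to
radiation. Modes with $b>1/\Omega$ turn around beyond the light radius, and
their tunneling from there to the detector gives the whole exponent.

\section{Conclusions}

The imaginary Hamilton--Jacobi action gives the exact exponential decay of the
clicking rate of a stationary detector outside a Kerr black hole. One has to
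follow the action all the way to the detector, and minimize it over the
conserved quantities at fixed energy in the detector's frame. The Killing vector
of the detector need not generate a horizon. This yields the temperatures
\eqref{TU}, \eqref{THH} and \eqref{TK}.

The Boltzmann term in \eqref{Phi} comes from the quantum state, so we have not
given a new derivation of $T_H$. We have determined the exponent of the rate but
not its prefactor, and we make no claim of thermality at finite gap. The proof
uses separability and the presence of a single radial barrier. Massive fields,
which have quasi--bound states, and non--separable stationary metrics remain
open.

\end{document}
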